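\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\THM}{\mathbb{T}_HM}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Lt}{(\!(t)\!)}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pol}{\mathrm{pol}}
\DeclareMathOperator{\Res}{Res}
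\DeclareMathOperator{\ev}{ev}

\title{The Wodzicki residue and the homology of complete symbols\\ on a filtered manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Couchet and Yuncken defined a Wodzicki residue for filtered manifolds by means of the tangent groupoid. We determine all the higher analogues of this trace. For any closed filtered manifold $M$ of dimension $n$, we show that the algebra of complete symbols of the van Erp--Yuncken calculus has Hochschild homology $H^{2n-*}(S^*M\times S^1)$, and we compute its cyclic and periodic cyclic homology. The theorem of Wodzicki and Brylinski--Getzler therefore holds with no hypothesis on the filtration, although principal symbols no longer commute. In degree zero we deduce that, when $M$ is connected and $n\geq2$, every trace on the operators of integer order, continuous or not, is a multiple of the groupoidal residue.
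\end{abstract}

\section{Introduction}

On a closed connected manifold of dimension at least $2$, the residue of Wodzicki \cite{Wo1} and Guillemin \cite{Gu} is, up to a constant, the only trace on classical pseudodifferential operators. This is the degree zero part of a result of Wodzicki \cite{Wo3} and Brylinski--Getzler \cite{BG}. If $A$ is the algebra of classical complete symbols on a closed manifold $M$ of dimension $n$, then, with complex coefficients:
\begin{equation}\label{classical}
HH_k(A)\cong H^{2n-k}(S^*M\times S^1),\qquad
HC_k(A)\cong\bigoplus_{j\geq0}H^{2n-k+2j}(S^*M\times S^1).
\end{equation}
The purpose of this article is to prove \eqref{classical} for the calculus of an arbitrary closed filtered manifold.

We first recall this calculus from \cite{vEY}. A filtration of $M$ is a sequence of subbundles $0=H^0\subset H^1\subset\dots$ ending with $TM$, such that $[\Gamma(H^i),\Gamma(H^j)]\subset\Gamma(H^{i+j})$. The associated graded bundle is a bundle $\mathcal{T}_HM$ of nilpotent groups, the osculating groups, whose isomorphism type may vary from point to point. It has dilations $\delta_s$ and homogeneous dimension $d_H$. The tangent groupoid
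\begin{equation}
\THM=(M\times M\times\R^*)\sqcup(\mathcal{T}_HM\times\{0\})
\end{equation}
carries the Debord--Skandalis action $\alpha_s(x,y,t)=(x,y,t/s)$, $\alpha_s(x,v,0)=(x,\delta_sv,0)$. An operator $P$ belongs to $\Psi_H^m(M)$ if its kernel is the value at $t=1$ of a properly supported $r$-fibred distribution $\PP$ on $\THM$ such that $s^{-m}\alpha_{s*}\PP-\PP$ is smooth for all $s>0$. We write $\Psi_H^{\Z}(M)$ for the union of these spaces over $m\in\Z$.

\begin{definition}[\cite{CY} for $m=-d_H$, \cite{Mo} in general]\label{def:res}
Let $P$ and $\PP$ be as above, with $m\in\Z$ and $l=m+d_H\geq0$. For any $s\neq1$ set:
\begin{equation}\label{res}
\Res_x(P)=\frac1{l!\,\log s}\,\partial_t^{\,l}\big(s^{-m}\alpha_{s*}\PP-\PP\big)\big|_{(x,0,0)},
\qquad \Res(P)=\int_M\Res_x(P).
\end{equation}
\end{definition}

Couchet and Yuncken \cite{CY} proved that $\Res_x([P,Q])=0$ when the orders of $P$ and $Q$ add up to at most $-d_H$. In orders at most $-d_H$ they identified $\Res$ with the residues of Wodzicki, of Ponge \cite{Po1} and of Dave--Haller \cite{DH}. The last of these is defined by zeta functions and is a trace in all integer orders. Mohsen \cite{Mo} extended the groupoid formula to all orders, and reports a similar unpublished formula of Higson, Sukochev and Zanin. McDonald \cite{McD} proved Connes' trace theorem for $\Res$. Uniqueness of the trace was proved for Heisenberg manifolds by Ponge \cite{Po1}. For contact manifolds, the homology of the Heisenberg algebra is one of the subjects of the unpublished manuscript \cite{EM}, and we claim no priority in that case. For general filtrations we know of no earlier proof of uniqueness, and of no computation in higher degree.

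\begin{definition}\label{def:A}
The algebra of complete symbols is $A=\Psi_H^{\Z}(M)/\Psi^{-\infty}(M)$. It is filtered by the nuclear Fr\'echet spaces $F_mA=\Psi^m_H(M)/\Psi^{-\infty}(M)$, see Lemma \ref{lem:symbols}. As in \cite[Section 1]{BN}, its Hochschild and cyclic homology are defined using the chains
\begin{equation}
C_q(A)=\bigcup_m (F_mA)^{\widehat\otimes(q+1)}.
\end{equation}
\end{definition}

Our results, for any closed filtered manifold $M$ of dimension $n\geq1$, are the following.
\begin{enumerate}
\item $HH_k(A)\cong H^{2n-k}(S^*M\times S^1)$ for all $k$, see Theorem \ref{thm:HH}.
\item Connes' long exact sequence breaks into short exact sequences. Hence the second formula of \eqref{classical} holds, and $HP_*(A)\cong H^{\mathrm{ev/odd}}(S^*M\times S^1)$, see Theorem \ref{thm:HC}.
\item If $M$ is connected and $n\geq2$, then $\Res(P)=0$ if and only if $P$ is a sum of commutators with a fixed finite family of functions and vector fields. In particular $\Res$ spans the space of all traces on $\Psi_H^{\Z}(M)$, see Theorem \ref{thm:trace}.
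\end{enumerate}

The classical proof of \eqref{classical} begins by applying the Hochschild--Kostant--Rosenberg theorem to the commutative algebra of principal symbols. That step is not available here. We write $A$ instead as a quotient of a bimodule $\cE$ of kernels with vanishing moments on the formal neighbourhood of $t=0$ in $\THM$. The main point is that $\cE$ is a free $A$-module. This allows us to replace the Hochschild complex by a de Rham complex which involves only functions and vector fields. No representation theory of the osculating groups is needed.

Several ingredients are borrowed. The description of operators as averages of kernels with vanishing moments goes back to \cite{CGGP} on groups and to Debord--Skandalis \cite{DS} on the tangent groupoid; see \cite{Ew} for filtered manifolds. Lemma \ref{lem:calculus} is a version with parameters of a theorem of Hulanicki \cite{Hu}. The Koszul resolution of the diagonal is used as in Connes \cite{Co}. Our argument for cyclic homology is modelled on the homogeneity arguments of \cite{Wo2,BG}, with a semiclassical parameter in the role of the order.

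We treat scalar operators and filtrations by subbundles. Filtrations of non-constant rank are not considered.

\section{Basic properties of complete symbols on a filtered manifold}

Fix a splitting of the filtration and a connection preserving the resulting grading of $TM$. We identify $\mathcal{T}_HM$ with $TM$, so that $\delta_s$ acts on $TM$ and on $T^*M$. A graded local frame gives linear coordinates $v_j$ and $\xi_j$ of weights $\nu_j\geq1$. We use the chart $(x,v,t)\mapsto(x,y_t(x,v),t)$ of $\THM$, where $y_t(x,v)=\exp_x(-\delta_tv)$. In this chart $\alpha_s(x,v,t)=(x,\delta_sv,t/s)$, see \cite[Sections 3 and 4]{vEY}.

For the sake of cyclic homology, everything will depend smoothly on a parameter $\hbar\in\II$, where $\II$ is either $\{1\}$ or $[0,1]$. The second case is used only in Theorem \ref{thm:HC}. We write $z=(x,\hbar)\in M\times\II$ and introduce:
\begin{itemize}
\item $\cS$, the smooth families $(f_z)$ of Schwartz densities on $T_xM$;
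\item $\cC$, the sum of $\cS$ and of the smooth families of distributions supported in a compact subset of $TM$;
\item $\cC_0\subset\cC$, the families all of whose moments vanish, that is, whose fibrewise Fourier transform is flat at $\xi=0$, and $E=\cS\cap\cC_0$;
\item $\Sigma^k$, the smooth functions $a$ on $(T^*M\setminus0)\times\II$ with $a\circ\delta_s=s^ka$.
\end{itemize}
A \emph{polynomial operator} is a differential operator in $(x,v)$ whose coefficients are smooth in $z$ and polynomial in $v$. Such operators preserve $\cS$, $\cC$, $\cC_0$ and $E$. Push-forward by $\delta_s$ is again denoted $\delta_s$, so that $\widehat{\delta_sf}=\hat f\circ\delta_s$. It acts on $\cS$ with polynomial growth in $s+s^{-1}$. Its generator $\theta_0$ becomes $\sum\nu_j\xi_j\partial_{\xi_j}$ after Fourier transform. On formal Laurent series we put $\alpha_s(t^jp)=(st)^j\delta_sp$. The generator of this action is $\theta=\theta_0+t\partial_t$.

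In the chart and in a graded frame, write the product of $(x,u,t)$ and $(y_t(x,u),u',t)$ as $(x,m_t(x,u,u'),t)$. Since $\alpha_s$ is an automorphism, the Taylor coefficients of $y_t$ and $m_t$ at $t=0$ have components which are smooth and homogeneous in $(u,u')$, hence polynomial. Also $m_t(x,0,0)=0$. We may therefore define a $\C\Lt$-bilinear product on $\cC\Lt$ by expanding in powers of $t$ the formula:
\begin{equation}
\big((p\star q)_z,\varphi\big)=\iint p_z(u)\,q_{(y_t(x,\hbar u),\hbar)}(u')\,
\varphi\big(\hbar^{-1}m_t(x,\hbar u,\hbar u')\big).
\end{equation}
Its leading term is the convolution $p*q$ on the group $G_z$, which is $T_xM$ with the law $\hbar^{-1}m_0(x,\hbar u,\hbar u')$. Locally, each of its other coefficients is a finite sum of terms
\begin{equation}\label{coeff}
L''(Lp*L'q),\qquad L,L',L''\text{ polynomial operators}.
\end{equation}
The law of $G_z$ is polynomial, smooth in $z$, and has the $\delta_s$ as automorphisms. Hence Lebesgue measure is a Haar measure, and the left invariant, right invariant and coordinate frames are related by unipotent polynomial matrices \cite[Chapter 1]{FS}. The spaces $\cS$ and $\cC_0$ are two-sided ideals of $(\cC,*)$, so $\cS\Lt$ and $\cC_0\Lt$ are ideals for $\star$.

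For $\hbar=1$ and compact supports, $\star$ is the Taylor expansion of convolution on $\THM$. For $\hbar>0$, let $\ev_\hbar$ be evaluation at $\hbar$ followed by push-forward by $v\mapsto\hbar v$. It takes $\star$ to the product for $\II=\{1\}$. By continuity, $\star$ is always associative and the $\alpha_s$ are automorphisms. So we have an algebra:
\begin{equation}
A_\II=\{p\in\cC\Lt:\ \theta p\in\cS\Lt\}\,/\,\cS\Lt .
\end{equation}

\begin{lemma}\label{lem:symbols}
The Fourier transform identifies $A_\II$ with $\bigcup_m\prod_{k\leq m}t^{-k}\Sigma^k$. For $\II=\{1\}$, taking the Taylor series of $t^{-m}\PP$ at $t=0$ gives an isomorphism of filtered algebras $A\cong A_\II$.
\end{lemma}

\begin{proof}
If $p\in\cC$ and $(\theta_0-k)p=f\in\cS$, then $a=\hat p+\int_1^\infty s^{-k}\hat f\circ\delta_s\,\frac{ds}s$ belongs to $\Sigma^k$, and $a-\hat p$ is rapidly decreasing at infinity with all its derivatives. So $a=0$ if and only if $p\in\cS$. Every $a\in\Sigma^k$ is obtained from $\hat p=(1-\chi)a$, where $\chi\in C_c^\infty(T^*M)$ equals $1$ near the zero section. This proves the first claim.

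We use the following results of \cite{vEY}. The difference $s^{-m}\alpha_{s*}\PP-\PP$ is smooth in $s$. Modulo smooth densities, $\PP|_{t=0}$ depends only on $P$, and it identifies $\Psi_H^m/\Psi_H^{m-1}$ with the space of essentially homogeneous cosymbols of order $m$, which is $\Sigma^m$ by the above. Finally $\bigcap_m\Psi^m_H=\Psi^{-\infty}$, and asymptotic sums exist.

Suppose that $P$ is smoothing. Then $\PP|_{t=0}$ is smooth. Subtracting a smooth extension of it and dividing by $t$, we obtain an extension of order $m-1$ of a smoothing operator. By induction all Taylor coefficients of $\PP$ are smooth. The map $A\to A_\II$ is thus well defined. It is multiplicative and bijective on each graded piece, and both filtrations are complete.
\end{proof}

Until the end of Section \ref{sec:HH} we write $A$ for $A_\II$. All our filtered spaces have the form $X=\bigcup_mF_mX$, where $F_mX=\prod_{k\leq m}X^k$ is a product of nuclear Fr\'echet spaces. The element $t^{-k}$ has order $k$. We shall often use the following fact, proved by solving order by order: \emph{a filtered complex of such spaces is exact if its complex of leading terms is exact}.

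Unmarked tensor products are completed and are taken pointwise in $\hbar$, that is, $C^\infty(\II,V)\otimes C^\infty(\II,V')=C^\infty(\II,V\widehat\otimes V')$. For filtered spaces, $X\otimes X'=\bigcup_mF_mX\otimes F_mX'$. For an $A$-bimodule $X$, the Hochschild complex is $C_q(A,X)=X\otimes A^{\otimes q}$.

\begin{lemma}\label{lem:decay}
Let $f\in\cS$ and $g\in\cC_0$. As $s\to\infty$, every coefficient of $\delta_sf\star g$ and of $g\star\delta_sf$ is $O(s^{-\infty})$ in $\cS$.
\end{lemma}

\begin{proof}
A polynomial operator is a finite sum of homogeneous ones. By \eqref{coeff} and symmetry it is therefore enough to treat $\delta_sf*g$, locally in $x$. Let $\|f\|_k$ be the supremum of $(1+|v|)^k|\partial_{z,v}^\gamma f|$ over $|\gamma|\leq k$. Given a seminorm $\|\cdot\|$ on $\cS$, there are $k$ and $c$ such that
\begin{equation}\label{young}
\|\delta_sf*g'\|\leq Cs^c\|f\|_k\|g'\|_k,\qquad s\geq1 .
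\end{equation}
Let $\Delta$ be the Euclidean Laplacian in $v$. As $\hat g$ is flat at $0$, we have $g=\Delta^Ng'$ with $\hat g'=(-|\xi|^2)^{-N}\hat g$ smooth. The derivatives $\partial_z^\gamma\partial_\xi^\beta\hat g$ with $|\gamma|\leq k$ grow at most like a fixed power of $|\xi|$. So for all large $N$ we have $\|\pi g'\|_k<\infty$ for every polynomial $\pi$.

Expressing $\Delta^N$ in the right invariant frame gives a finite sum $g=\sum X_\beta*(\pi_\beta g')$. Here $\pi_\beta$ is a polynomial, $X_\beta$ is supported at $v=0$, and $\delta_sX_\beta=s^{e_\beta}X_\beta$ with $e_\beta\geq2N$. Thus
\[
\delta_sf*g=\sum s^{-e_\beta}\,\delta_s(f*X_\beta)*(\pi_\beta g'),
\]
and \eqref{young} gives $\|\delta_sf*g\|=O(s^{c-2N})$.
\end{proof}

For $a=[p]\in A$ and $g\in\cC_0\Lt$ we can now set:
\begin{equation}\label{action}
ag=\lim_{s\to\infty}\alpha_sp\star g=p\star g+\int_1^\infty\alpha_s(\theta p)\star g\,\frac{ds}s .
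\end{equation}
By Lemma \ref{lem:decay} the integral converges coefficientwise in $E$, and the limit is $0$ if $p\in\cS\Lt$. We define $ga$ in the same way. Put $\cE=E\Lt$. For $f\in E$ define:
\begin{equation}
\av{f}_k=\int_0^\infty s^{-k}\hat f\circ\delta_s\,\frac{ds}s\in\Sigma^k ,
\end{equation}
and for $f=\sum t^{-k}f_k\in\cE$ put $\av f=\sum t^{-k}\av{f_k}_k\in A$.

\begin{lemma}\label{lem:bimodule}
These actions make $\cE$ a filtered $A$-bimodule. They commute with $t$ and $\theta$, and they associate with the product $\star$ of $\cE$. The actions and the product of $A$ are continuous on each step of the filtrations. The sequence
\begin{equation}\label{DSseq}
0\longrightarrow\cE\xrightarrow{\ \theta\ }\cE\xrightarrow{\ \av{\cdot}\ }A\longrightarrow0
\end{equation}
is an exact sequence of bimodules, with a continuous $C^\infty(\II)$-linear splitting in each order. Moreover, for $f,g\in\cE$:
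\begin{equation}\label{integral}
g\av f=\int_0^\infty g\star\alpha_sf\,\frac{ds}s,\qquad
\av fg=\int_0^\infty\alpha_sf\star g\,\frac{ds}s .
\end{equation}
\end{lemma}

\begin{proof}
By Banach--Steinhaus, the operators of multiplication by $\alpha_sp$, $s\geq1$, are equicontinuous on each $F_m\cE$. So all associativity identities pass to the limit in \eqref{action}. That formula also shows that the actions commute with $\alpha_s$, hence with $\theta$. With the representative $\hat p=(1-\chi)a$ it is separately continuous in $a$ and $g$, hence jointly continuous.

Write $\xi=\delta_r\omega$ with $\omega\in S^*M$. The Fourier transform identifies $E$ with the smooth functions of $(r,\omega,\hbar)$ which are flat at $r=0$ and rapidly decreasing as $r\to\infty$. In order $k$ the maps of \eqref{DSseq} are $r\partial_r-k$ and $\int_0^\infty r^{-k}(\cdot)\frac{dr}r$. So the sequence is split exact.

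For $f\in\cE$ define $q_f=\int_0^1\alpha_sf\,\frac{ds}s$ through its Fourier transform. Then $q_f$ is the unique solution of $\theta q=f$ in $\cC_0\Lt$, and $[q_f]=\av f$. Differentiating $\alpha_s(aq_f)-aq_f=a(\alpha_sq_f-q_f)$ gives $\theta(aq_f)=af$, so $aq_f=q_{af}$. By \eqref{action}, $[aq_f]=a[q_f]$. Hence $\av{af}=a\av f$, and likewise on the right. Together with the splitting, this gives the continuity of the product of $A$.

Finally $s\partial_s(g\star\alpha_sq_f)=g\star\alpha_sf$, and $g\star\alpha_sq_f=\alpha_s(\alpha_{1/s}g\star q_f)$ tends to $0$ as $s\to0$ by Lemma \ref{lem:decay}. This proves the first formula of \eqref{integral}. The second is symmetric.
\end{proof}

Taking leading terms, $\Sigma=\bigoplus_k\Sigma^k$ is an algebra and $E$ is a $\Sigma$-bimodule. The identities above hold for them, with $*$ and $\av\cdot_k$ in place of $\star$ and $\av\cdot$.

\section{Functional calculus and kernels with vanishing moments}

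We regard a section $Y$ of $TM$ as the element of $\cC$ with Fourier transform $i\xi(Y)$. Then $u\mapsto Yu:=Y*u$ is a right invariant vector field on each $G_z$. Choose finitely many homogeneous sections $Y_i$ which span $TM$ at every point. Let $\kappa$ be a common multiple of the weights, and let $m_i$ be $\kappa$ divided by the weight of $Y_i$. Let $R_z\geq0$ be the self-adjoint operator on $L^2(G_z)$ associated with the closed form
\begin{equation}
Q(u,u)=\sum_i\|Y_i^{m_i}u\|^2
\end{equation}
on its maximal domain. Put $\Lambda_z=R_z^{1/2\kappa}$. This operator commutes with right translations. It is injective, since $Q(u,u)=0$ forces $u$ to be constant.

Let $T$ be the algebra of Schwartz functions of $\lambda\in\R$ supported in $[0,\infty)$. By $T\otimes X$ we mean the completed tensor product over $\C$, taken on each $F_mX$ if $X$ is filtered.

\begin{lemma}\label{lem:calculus}
For $\varphi\in T$, the operators $\varphi(\Lambda_z)$ are given by left convolution with an element $\varphi(\Lambda)\in E$. The map $T\to E$ is a continuous homomorphism, and $\delta_s\varphi(\Lambda)=\varphi(s\Lambda)$. If $f\in E$ and $\varphi(\Lambda)*f=0$ for all $\varphi\in C_c^\infty(0,\infty)$, then $f=0$.
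\end{lemma}

\begin{proof}
We work in a graded local frame. Constants are locally uniform in $z$, and $\zeta$ ranges over a bounded subset of $\C\setminus\R$.

\emph{Weighted estimates.} Let $\varrho=(1+\sum v_j^{2\kappa/\nu_j})^{1/2\kappa}$. By homogeneity, $Y_i^a\varrho$ is bounded for $a\geq1$. Put
\[
|u|_l=\sum_i\sum_{0\leq a\leq m_i}\|\varrho^lY_i^au\| .
\]
By the spectral theorem for each $Y_i$, the norm $|\cdot|_0$ is equivalent to the form norm. So $(R_z-\zeta)^{-1}$ maps the dual of the form domain to the form domain with norm at most $C|\mathrm{Im}\,\zeta|^{-1}$.

For $l\geq1$, the bounded function $\varrho_\varepsilon=\varrho^l(1+\varepsilon\varrho)^{-l}$ preserves the form domain. It satisfies $|Y_i^a\varrho_\varepsilon|\leq C\varrho^{l-1}$ for $1\leq a\leq m_i$, uniformly in $0<\varepsilon\leq1$. The Leibniz rule gives
\[
|Q(\varrho_\varepsilon u,u')-Q(u,\varrho_\varepsilon u')|\leq C|u|_{l-1}|u'|_0 .
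\]
Let $u=(R_z-\zeta)^{-1}f$. Applying the resolvent bound to $\varrho_\varepsilon u$ and letting $\varepsilon\to0$, we get
\[
|u|_l\leq C|\mathrm{Im}\,\zeta|^{-1}\big(\|\varrho^lf\|+|u|_{l-1}\big).
\]
By induction, $|u|_l\leq C|\mathrm{Im}\,\zeta|^{-l-1}\|\varrho^lf\|$.

Let $\cH^k$ be the Fr\'echet space of $u$ such that $\varrho^l\partial^\beta u\in L^2$ for all $l$ and all $|\beta|\leq k$. Either invariant frame may be used in this definition, and $\bigcap_k\cH^k$ is the Schwartz space. As the $Y_i$ span, the resolvent maps $\cH^0$ to $\cH^1$. It commutes with left invariant vector fields, so it maps $\cH^k$ to $\cH^{k+1}$. All the bounds are polynomial in $|\mathrm{Im}\,\zeta|^{-1}$.

\emph{Dependence on $z$.} On $\cH^{k+2\kappa}$, the operator $R_z$ equals $\sum(-1)^{m_i}Y_i^{2m_i}$. This is a smooth family of maps $\cH^{k+2\kappa}\to\cH^k$. Fix $j$ and put $k=2\kappa(j+1)$. Repeated use of
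\[
(R_z-\zeta)^{-1}-(R_{z'}-\zeta)^{-1}=(R_z-\zeta)^{-1}(R_{z'}-R_z)(R_{z'}-\zeta)^{-1}
\]
shows that, for every $N$, the operator $(R_z-i)^{-N}(R_z-\zeta)^{-1}:\cH^k\to\cH^N$ is of class $C^j$ in $z$. Indeed each use loses at most $2\kappa$ derivatives, and each resolvent gains one. The bounds are again polynomial in $|\mathrm{Im}\,\zeta|^{-1}$.

For $\psi\in C_c^\infty(0,\infty)$, apply the Helffer--Sj\"ostrand formula \cite[Chapter 2]{Da} to $(\lambda-i)^N\psi(\lambda)$ and multiply by $(R_z-i)^{-N}$. We find that $\psi(R_z)$ is a $C^j$ family of maps from $\cH^k$ to the Schwartz space, which depends continuously on $\psi$.

\emph{The kernel.} Using the fundamental solution of a high power of $1-\Delta$, write the Dirac mass as a finite sum $\sum f_\beta*X_\beta$. Here $f_\beta\in\cH^k$, the distribution $X_\beta$ is supported at $0$, and both are smooth in $z$. Since $\psi(R_z)$ commutes with right convolutions, it is left convolution by $\sum(\psi(R_z)f_\beta)*X_\beta$. As $j$ is arbitrary, this kernel lies in $\cS$. For every $N$ it is the image under $R_z^N$ of the kernel of $(\lambda^{-N}\psi)(R_z)$, so its moments vanish.

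This proves the first claim for $\varphi\in C_c^\infty(0,\infty)$. The formula for $\delta_s$ holds because $R_z$ is homogeneous of degree $2\kappa$. A general $\varphi\in T$ is a sum $\sum_{j\in\Z}\varphi_j(2^{-j}\lambda)$, where $\varphi_j$ is supported in $[\frac12,2]$ and is $O(2^{-N|j|})$ in $C^\infty$ for all $N$. Then $\sum\delta_{2^{-j}}\varphi_j(\Lambda)$ converges in $E$, continuously in $\varphi$. The last claim follows from the injectivity of $\Lambda_z$.
\end{proof}

\begin{lemma}\label{lem:free}
There are elements $\Lambda^k\in\Sigma^k$, $k\in\Z$, with $\Lambda^k\Lambda^l=\Lambda^{k+l}$, $\Lambda^0=1$ and
\begin{equation}\label{powers}
\Lambda^k\varphi(\Lambda)=\varphi(\Lambda)\Lambda^k=(\lambda^k\varphi)(\Lambda).
\end{equation}
The formula $\varphi\otimes a\mapsto\varphi(\Lambda)a$ defines topological isomorphisms $T\otimes\Sigma^k\to E$, and an isomorphism of filtered right $A$-modules $T\otimes A\to\cE$.
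\end{lemma}

\begin{proof}
The map $\varphi\mapsto\av{\varphi(\Lambda)}_k$ vanishes on $(\lambda\partial_\lambda-k)T$. So there is $\Lambda^k\in\Sigma^k$ such that
\begin{equation}\label{mellin}
\av{\varphi(\Lambda)}_k=\Big(\int_0^\infty\lambda^{-k}\varphi\,\frac{d\lambda}\lambda\Big)\Lambda^k .
\end{equation}
Then \eqref{powers} follows from \eqref{integral}. Applying $\av\cdot_{k+l}$ to \eqref{powers} gives $\Lambda^k\Lambda^l=\Lambda^{k+l}$. For $g\in E$ we have $\varphi(\Lambda)*(1-\Lambda^0)g=0$ for all $\varphi$, so $(1-\Lambda^0)g=0$. Choosing $g$ with $\av g_0=1$ gives $\Lambda^0=1$.

Since $\lambda^k$ is invertible on $T$, we need only treat the map $\Phi:T\otimes\Sigma^0\to E$. The claim about $\cE$ then follows from leading terms. For $f\in E$ and $\psi\in T$ put
\[
\Theta_f(\psi)=\av{\psi(\Lambda)*f}_0 .
\]
We view $\Theta_f$ as a $\Sigma^0$-valued distribution on $(0,\infty)$, with respect to $d\lambda/\lambda$. Since $\theta_0$ is a derivation and $\av{\theta_0\,\cdot}_0=0$, we have $\lambda\partial_\lambda\Theta_f=\Theta_{\theta_0f}$. By \eqref{powers}, $\lambda^k\Theta_f=\Theta_{\Lambda^kf}$.

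Fix a seminorm on $\Sigma^0$. Joint continuity of $(\psi,f)\mapsto\Theta_f(\psi)$ gives an integer $N$, \emph{independent of $k$ and $l$}, such that
\[
\big\|\big(\lambda^k(\lambda\partial_\lambda)^l\Theta_f\big)(\psi)\big\|
\leq C_{kl}(f)\sup_{\lambda>0,\ j\leq N}(\lambda+\lambda^{-1})^N|(\lambda\partial_\lambda)^j\psi| .
\]
The $C_{kl}$ are continuous seminorms on $E$. The Dirac mass at $1$ can be written $(\lambda\partial_\lambda)^{N+2}e_1+e_2$ with $e_1,e_2\in C_c^N(0,\infty)$. By multiplicative convolution with this identity, each $\lambda^k(\lambda\partial_\lambda)^l\Theta_f$ is a continuous function which is $O((\lambda+\lambda^{-1})^N)$. As $k\in\Z$ and $l\geq0$ are arbitrary, $f\mapsto\Theta_f$ is a continuous map $\Theta:E\to T\otimes\Sigma^0$. By \eqref{mellin}, $\Theta\Phi=\mathrm{id}$.

It remains to show that $\Theta$ is injective. If $\Theta_f=0$, then \eqref{integral} gives
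\[
0=\psi_1(\Lambda)\Theta_f(\psi_2)=\int_0^\infty h(\Lambda,s)*\delta_sf\,\frac{ds}s,
\qquad h(\lambda,s)=\psi_1(\lambda)\psi_2(s\lambda).
\]
For $\psi_1,\psi_2\in C_c^\infty(0,\infty)$ these functions $h$ span a dense subspace of $C_c^\infty((0,\infty)^2)$. So the integral vanishes for every $h$ in that space. Hence $\psi(\Lambda)*f=0$ for all $\psi\in C_c^\infty(0,\infty)$, and $f=0$.
\end{proof}

We now introduce $\cN=(E\otimes E)\Lt$, the tensor square of $\cE$ over $\C\Lt$. It has two commuting $A$-bimodule structures, and a bimodule map to $\cE$ for each of them:
\begin{align}
\text{outer:}&& a(f\otimes g)a'&=af\otimes ga', & \mu(f\otimes g)&=f\star g,\\
\text{inner:}&& a(f\otimes g)a'&=fa'\otimes ag, & \mu'(f\otimes g)&=g\star f.
\end{align}
Each of the two maps vanishes on the commutators of the other structure. All of this commutes with $\theta$, which acts on $\cN$ by $\theta_0\otimes1+1\otimes\theta_0+t\partial_t$. The complex $C_*(A,\cN)$ is always formed with the outer structure.

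\begin{theorem}\label{thm:outer}
The complex $C_*(A,\cN)$, augmented by $\mu'$, is a resolution of $\cE$.
\end{theorem}

\begin{proof}
Consider the bar complex $\mathcal B_q=\cE\otimes A^{\otimes q}\otimes\cE$. Let $t_1,t_2$ be the formal variables of its first and last factors. Setting $t_1=t_2=t$ defines a chain map
\[
\mathcal B_q\to C_q(A,\cN),\qquad
g\otimes a_1\otimes\dots\otimes a_q\otimes f\mapsto(f\otimes g)\otimes a_1\otimes\dots\otimes a_q .
\]
It is onto. A power series vanishing for $t_1=t_2$ is divisible by $t_1-t_2$, so its kernel is the image of the injective chain map $\epsilon=t_1^{-1}-t_2^{-1}$.

By Lemma \ref{lem:free} the first factor $\cE$ is the free module $T\otimes A$. Hence $\mathcal B_*$ is a resolution of $T\otimes\cE$. The augmentation is $\varphi(\Lambda)a\otimes f\mapsto\varphi\otimes af$, and a contraction is $\varphi(\Lambda)a\otimes\cdots\mapsto\varphi(\Lambda)\otimes a\otimes\cdots$. By the long exact sequence, it suffices to prove the exactness of
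\begin{equation}\label{twoterm}
0\longrightarrow T\otimes\cE\xrightarrow{\ \epsilon\ }T\otimes\cE\longrightarrow\cE\longrightarrow0,
\end{equation}
where the last map is $\varphi\otimes f\mapsto\varphi(\Lambda)\star f$.

Up to terms of lower order, $t^{-1}\varphi(\Lambda)$ is the product of $(\lambda^{-1}\varphi)(\Lambda)\in\cE$ and $t^{-1}\Lambda^1\in A$. Identify $T\otimes E$ with $T\otimes T\otimes\Sigma^0$, the space of $\Sigma^0$-valued Schwartz functions of $(\lambda_1,\lambda_2)$ supported in $[0,\infty)^2$. The leading terms of \eqref{twoterm} are then multiplication by $t^{-1}(\lambda_2/\lambda_1-1)$ and restriction to $\lambda_1=\lambda_2$. They form a short exact sequence. Indeed the restriction is onto, $\lambda_1$ is invertible, and a Schwartz function vanishing on the diagonal is the product of $\lambda_2-\lambda_1$ and a unique Schwartz function with the same support.
\end{proof}

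\section{Hochschild homology coincides with de Rham cohomology}\label{sec:HH}

We shall attach a de Rham complex to each of our bimodules, and show that for the inner structure of $\cN$ it is a second resolution of $\cE$.

A function on $M\times\II$ defines an element of $A$, namely that multiple of the Dirac mass. For a homogeneous vector field $Y$ of weight $\nu$ put $Y_\hbar=t^{-\nu}Y\in A$, and extend this additively to all vector fields. Then $\ev_\hbar(Y_\hbar)$ is the symbol of the operator $\hbar Y$. These representatives are killed by $\theta$, so they act on $\cE$ simply by $\star$.

Let $D^k\subset A$ be the $C^\infty(M\times\II)$-span of the products of at most $k$ elements $Y_\hbar$. The maps $\ev_\hbar$ identify it with the space of operators given locally by $\sum_{|\beta|\leq k}c_\beta(x,\hbar)(\hbar\partial)^\beta$. The ring $\cD=\bigcup_kD^k\otimes D^k$ acts on every continuous $A$-bimodule $X$ by $(L\otimes L')c=LcL'$. By the same formula, $\cD$ is the ring of operators on kernels $k(x,y)|dy|$ which are locally of the form
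\[
\sum c_{\beta\gamma}(x,y,\hbar)(\hbar\partial_x)^\beta(\hbar\partial_y)^\gamma .
\]
Let $J\subset C^\infty(M\times M\times\II)\subset\cD$ be the ideal of functions vanishing for $x=y$. For a $\cD$-module $X$, let $X_\loc$ be its localization at the multiplicative set of functions equal to $1$ near the diagonal. Operators defined only near the diagonal act on $X_\loc$.

Near the diagonal we use the coordinates $(x,w)\in TM$, with $y=\exp_x(-w)$. Let $\Omega^*_\pol$ be the space of $\hbar$-dependent forms on $T^*M$ whose coefficients are polynomial in $\xi$. Let $\cW$ be the ring of operators generated by $\Omega^0_\pol$ and by $\hbar$ times the vector fields with such coefficients. The fibrewise Fourier transform $\int e^{-i\xi(w)/\hbar}k(x,w)$ makes $X_\loc$ a $\cW$-module. In the coordinates induced by a chart of $M$:
\begin{equation}\label{fourier}
\xi_j\mapsto-i\hbar\partial_{w_j},\qquad
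\hbar\partial_{\xi_j}\mapsto-iw_j,\qquad
\hbar\partial_{x_j}\mapsto\hbar\partial_{x_j}|_w .
\end{equation}
Since $y=x-w+O(|w|^2)$, the last operator acts on kernels as $\hbar(\partial_{x_j}+\partial_{y_j})+\sum_l\hbar\partial_{y_l}\circ O(|w|^2)$. Therefore:
\begin{equation}\label{horizontal}
\hbar\partial_{x_j}|_w\equiv[(\partial_j)_\hbar,\,\cdot\,]\pmod{J\cD}.
\end{equation}

\begin{definition}
For a $\cD$-module $X$, let $K_j(X)=\Omega_\pol^{2n-j}\otimes_{\Omega^0_\pol}X_\loc$, an algebraic tensor product. The differential is:
\begin{equation}
\omega\otimes c\mapsto\hbar\,d\omega\otimes c
+\sum_l dx_l\wedge\omega\otimes(\hbar\partial_{x_l})c
+\sum_l d\xi_l\wedge\omega\otimes(\hbar\partial_{\xi_l})c .
\end{equation}
We identify $K_0(X)$ with $X_\loc$ by means of the Liouville volume form.
\end{definition}

This is the usual de Rham complex of a module over differential operators, with $\hbar d$ in place of $d$. It does not depend on the chart. Each functor $K_j$ is exact, because localization is exact and $\Omega_\pol^{2n-j}$ is projective. It also commutes with increasing unions.

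\begin{lemma}\label{lem:deRham}
$K_j(A)$ is the space of formal series $\sum_{e\leq m}\omega_e$, where $\omega_e$ is a $(2n-j)$-form on $T^*M\setminus0$, smooth in $\hbar$, with $\delta_s^*\omega_e=s^e\omega_e$. The differential is $\hbar d$. Taking the class of $\omega_0$ gives a surjection
\begin{equation}
H_j(K(A))\longrightarrow C^\infty\big(\II,H^{2n-j}(S^*M\times S^1)\big),
\end{equation}
whose kernel is annihilated by $\hbar$.
\end{lemma}

\begin{proof}
A function $\phi(x,y)$ acts on $A$ as multiplication by the Taylor series of $\phi(x,y_t(x,\hbar v))$. This holds for elementary tensors, hence in general by continuity. So $A_\loc=A$, and for $\II=\{1\}$ the action of $\cD$ is induced by its action on kernels.

Let $L$ be a homogeneous polynomial operator in $(x,w)$. The same operator in $(x,v)$ takes an essentially homogeneous extension of $P$, supported in the chart, to one of $LP$. Thus $\cW$ acts on symbols term by term, in the ordinary way. The same follows for $\II=[0,1]$ by applying the maps $\ev_\hbar$. This proves the description of $K(A)$.

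The cycles are the series of closed forms. For $e\neq0$, Cartan's formula gives $\omega_e=d(\iota_{\theta_0}\omega_e/e)$. In the coordinates $(r,\omega)\in(0,\infty)\times S^*M$, the forms of weight $0$ make up the complex $\Omega^*(S^*M)\oplus\Omega^*(S^*M)\frac{dr}r$. Its cohomology is $H^*(S^*M\times S^1)$. If $\omega_0$ is exact for each $\hbar$, Hodge theory on $S^*M$ provides a primitive which is smooth in $\hbar$. The whole series is then of the form $d\eta$, and its product with $\hbar$ is a boundary.
\end{proof}

Let $E_\Delta$ be the restriction of $E\otimes E$ to the diagonal of $M\times M$. Its elements are the smooth families of Schwartz densities $F_z(g_1,g_2)$ on $G_z\times G_z$ with vanishing moments in each variable. The Lie algebra of $G_z$, whose underlying space is $T_xM$, acts on the right by:
\begin{equation}\label{CEaction}
(f\otimes g)\cdot Y=f*Y\otimes g-f\otimes Y*g .
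\end{equation}

\begin{lemma}\label{lem:CE}
The fibrewise Chevalley--Eilenberg homology complex $E_\Delta\otimes_{C^\infty(M)}\Gamma(\bigwedge^*TM)$ of \eqref{CEaction}, augmented by convolution, is a resolution of $E$.
\end{lemma}

\begin{proof}
The complex is $C^\infty(M)$-linear, so the question is local in $x$. Let $E'\supset E_\Delta$ be the space in which only the moments in $g_2$ are required to vanish. The action is generated by $(g_1,g_2)\mapsto(g_1\gamma,\gamma^{-1}g_2)$. In the coordinates $(g_1,g)$, with $g=g_1g_2$, it is right translation of $g_1$. The moment condition becomes the vanishing of the moments in $g$, since translations preserve polynomials.

Contraction of invariant multivectors with densities identifies the complex of $E'$ with the de Rham complex of Schwartz forms in $g_1\in\R^n$, with values in $E$. The augmentation is integration over $g_1$. By the Poincar\'e lemma for Schwartz forms, this is a resolution of $E$.

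It remains to see that the complex of $E'/E_\Delta$ is exact. By Borel's lemma, taking moments in $g_1$ identifies $E'/E_\Delta$ with $\prod_k\mathrm{Hom}(\mathcal P_k,E)$, where $\mathcal P_k$ is the space of polynomials of weight $k$. The first term of \eqref{CEaction} strictly raises $k$. So the complex of leading terms consists of copies of the complex of $E$ for the left translation action. That is the de Rham complex of Schwartz forms with vanishing moments. After Fourier transform its differential is $i\xi\wedge$, acting on forms which are flat at $0$. It is contracted by $-i|\xi|^{-2}\iota_\xi$.
\end{proof}

\begin{lemma}\label{lem:inner}
Let $\cD$ act on $C_q(A,\cN)$ through the inner structure of $\cN$. Then $K_*(C_q(A,\cN))$, augmented by $\mu$, is a resolution of $C_q(A,\cE)$.
\end{lemma}

\begin{proof}
By taking unions, we may replace $C_q(A,\cN)$ by $X=(E\otimes E\otimes V)\Lt$, where $V=(F_mA)^{\otimes q}$. We filter $X$ by the powers of $t$. The map $\mu$ kills inner commutators, and by continuity it kills $JX$. By \eqref{fourier} and \eqref{horizontal} it therefore defines an augmentation.

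\emph{The action of functions.} For $\phi\in C^\infty(M)$ and $f\in\cE$, the product $\phi f$ is pointwise multiplication by $\phi(x)$, while $f\phi=\phi(y_t(x,\hbar v))f$. Consider the map $(x,v)\mapsto(y_t(x,\hbar v),v')$, where $v'$ is the parallel transport of $v$ along the geodesic defining $y_t(x,\hbar v)$. It is the identity at $t=0$, and its Taylor coefficients are polynomial in $v$. After trivializing the fibre densities, pull-back by this map is an invertible series $\tau=1+\sum_{j\geq1}t^jL_j$ of polynomial operators. It satisfies $\tau(\phi f)=\tau(f)\phi$.

Apply $\tau^{-1}$ to the first factor $E$. Then $X$ becomes, as a $C^\infty(M\times M)$-module, the space of Laurent series of smooth sections of a bundle of Fr\'echet spaces on $M\times M$, with the pointwise action. Parallel transport trivializes this bundle along the fibres $\{x=\mathrm{const}\}$ of a tubular neighbourhood of the diagonal. The usual radial homotopy now shows that the Koszul complex of $(w_1,\dots,w_n)$ on $X_\loc$ is a resolution of
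\[
X/JX\cong(E_\Delta\otimes V)\Lt .
\]

\emph{Reduction to the diagonal.} Filter $K(X)$ by the number of factors $dx_l$. This filtration is finite and does not depend on the chart. The associated graded differential is the Koszul differential $-i\sum w_l\,d\xi_l\wedge$. So keeping the terms which contain $d\xi_1\wedge\dots\wedge d\xi_n$, and reducing them modulo $J$, is a quasi-isomorphism from $K(X)$ to a complex with terms
\[
(X/JX)\otimes_{C^\infty(M)}\Gamma(\textstyle\bigwedge^jTM).
\]
Up to a sign in each degree, its differential is:
\begin{align}\label{spencer}
c\otimes Y_1\wedge\dots\wedge Y_j\mapsto{}&\sum_a(-1)^{a-1}[c,(Y_a)_\hbar]\otimes Y_1\wedge\cdots\widehat{Y_a}\cdots\wedge Y_j\\
&+\sum_{a<b}(-1)^{a+b}c\otimes\hbar[Y_a,Y_b]\wedge Y_1\wedge\cdots\widehat{Y_a}\cdots\widehat{Y_b}\cdots\wedge Y_j.\nonumber
\end{align}
Indeed $[c,\phi Y_\hbar]\equiv[c\phi,Y_\hbar]$ modulo $JX$, so \eqref{spencer} is well defined over $C^\infty(M)$. On coordinate vector fields it is the induced differential, by \eqref{horizontal}.

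\emph{Leading terms.} Give $c\otimes Y_1\wedge\dots\wedge Y_j$ the order of $c$ plus the sum of the weights of the $Y_a$. Since $H$ is a Lie filtration, \eqref{spencer} preserves the resulting filtration. In each order, the complex of leading terms is that of Lemma \ref{lem:CE} tensored with $V$. The completed tensor product with a nuclear Fr\'echet space preserves exact sequences of Fr\'echet spaces, and the result follows.
\end{proof}

\begin{theorem}\label{thm:HH}
For either choice of $\II$ there is a $C^\infty(\II)$-linear isomorphism $HH_k(A_\II)\cong H_k(K(A_\II))$. In particular, for every closed filtered manifold $M$ of dimension $n$ and every $k\geq0$:
\begin{equation}
HH_k\big(\Psi_H^{\Z}(M)/\Psi^{-\infty}(M)\big)\cong H^{2n-k}(S^*M\times S^1).
\end{equation}
\end{theorem}

\begin{proof}
The inner and outer structures of $\cN$ commute. So the resolution of Theorem \ref{thm:outer} is a complex of $\cD$-modules, and $K_j(C_q(A,\cN))$ is a first quadrant double complex. For fixed $q$ it resolves $C_q(A,\cE)$, by Lemma \ref{lem:inner}. For fixed $j$ it resolves $K_j(\cE)$, by Theorem \ref{thm:outer} and the exactness of $K_j$. We obtain quasi-isomorphisms:
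\begin{equation}\label{zigzag}
C_*(A,\cE)\xleftarrow{\ \mu\ }\mathrm{Tot}\,K_*(C_*(A,\cN))\xrightarrow{\ \mu'\ }K_*(\cE).
\end{equation}
They commute with the action of $\theta$ on the coefficients $\cE$ and $\cN$. So the mapping cones of $\theta$ on the three complexes are quasi-isomorphic. By \eqref{DSseq}, the cone on the left is quasi-isomorphic to $C_*(A,A)$, and the cone on the right to $K_*(A)$. The last statement is Lemma \ref{lem:deRham} for $\II=\{1\}$.
\end{proof}

\section{Cyclic homology and traces on a filtered manifold}

From now on $A$ is the algebra of Definition \ref{def:A}, and $\mathbf A=A_{[0,1]}$. We identify $HH_k(A)$ with $H^{2n-k}(S^*M\times S^1)$. By Theorem \ref{thm:HH} and Lemma \ref{lem:deRham}, each $\gamma\in HH_k(\mathbf A)$ defines a smooth function $\bar\gamma:[0,1]\to HH_k(A)$, and every smooth function is obtained in this way.

\begin{lemma}\label{lem:weight}
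For $\gamma\in HH_k(\mathbf A)$ and $\hbar>0$ we have:
\begin{equation}\label{weight}
\ev_\hbar\gamma=\hbar^{k-n}\,\bar\gamma(\hbar).
\end{equation}
If $\ev_\hbar\gamma=0$ for all $\hbar>0$, then $\hbar\gamma=0$.
\end{lemma}

\begin{proof}
The map $\ev_\hbar$ is defined on $\mathbf A$, $\cE$ and $\cN$. It respects all products and actions, as well as $\theta$ and $\av\cdot$. On symbols it is evaluation at $\hbar$ followed by pull-back by $\rho(x,\xi)=(x,\hbar\xi)$. On each $K_j$ consider the map
\[
\omega\otimes c\mapsto\hbar^{j-n}\rho^*\omega\otimes\ev_\hbar c .
\]
By \eqref{fourier} it is well defined, and the factor $\hbar^{j}$ makes it a chain map. Since $\rho^*$ multiplies the Liouville form by $\hbar^n$, it equals $\ev_\hbar$ on $K_0(X)=X_\loc$. We thus have a morphism between the diagrams \eqref{zigzag} for $\II=[0,1]$ and for $\II=\{1\}$.

On $K_k(\mathbf A)$ this morphism is $\hbar^{k-n}\rho^*$. The map $\rho$ belongs to the flow of $\sum\xi_j\partial_{\xi_j}$, which commutes with $\delta_s$. By Cartan's formula, $\rho^*$ is the identity on cohomology. This proves \eqref{weight}. The second claim then follows from Lemma \ref{lem:deRham}.
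\end{proof}

The chains of $A$ and of $\mathbf A$ form cyclic modules. So both algebras have a Connes exact sequence \cite[Chapter 2]{Lo}, and the maps $\ev_\hbar$ are compatible with it:
\begin{equation}\label{SBI}
\cdots\to HH_k\xrightarrow{\ I\ }HC_k\xrightarrow{\ S\ }HC_{k-2}\xrightarrow{\ B\ }HH_{k-1}\to\cdots
\end{equation}

\begin{theorem}\label{thm:HC}
For every closed filtered manifold $M$ of dimension $n$, the map $B:HC_k(A)\to HH_{k+1}(A)$ vanishes for all $k$. Consequently:
\begin{equation}
HC_k(A)\cong\bigoplus_{j\geq0}H^{2n-k+2j}(S^*M\times S^1),\qquad
HP_k(A)\cong\bigoplus_{j\in\Z}H^{k+2j}(S^*M\times S^1).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $k$, and suppose that $B=0$ on $HC_l(A)$ for $l<k$. We show by a second induction that $B$ vanishes on $\ker S^r\subset HC_k(A)$. This is trivial for $r=0$, and $\ker S^r=HC_k(A)$ when $2r>k$.

Let $u\in\ker S^{r+1}$. Then $S^ru=Ic$ for some $c\in HH_{k-2r}(A)$. Choose $\gamma\in HH_{k-2r}(\mathbf A)$ with $\bar\gamma\equiv c$, and put $u_0=I\gamma$. Suppose that $u_i\in HC_{k-2r+2i}(\mathbf A)$ has been constructed, with $i<r$. By the hypothesis on $k$, we have $\ev_\hbar Bu_i=B\ev_\hbar u_i=0$ for all $\hbar>0$. Lemma \ref{lem:weight} gives $B(\hbar u_i)=0$. So there is $u_{i+1}$ with $Su_{i+1}=\hbar u_i$.

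We arrive at $u_r\in HC_k(\mathbf A)$ with $S^ru_r=\hbar^rI\gamma$. By \eqref{weight}:
\[
S^r\ev_\hbar u_r=\hbar^{r}\hbar^{k-2r-n}Ic=\hbar^{k-r-n}S^ru .
\]
Since $B$ vanishes on $\ker S^r$, it follows that
\[
\hbar^{k-r-n}Bu=\ev_\hbar Bu_r=\hbar^{k+1-n}\,\overline{Bu_r}(\hbar).
\]
Thus $Bu=O(\hbar^{r+1})$ in the finite-dimensional space $HH_{k+1}(A)$. As $Bu$ does not depend on $\hbar$, it is zero.

Now \eqref{SBI} gives $HC_k(A)\cong HH_k(A)\oplus HC_{k-2}(A)$, which proves the first formula. As $S$ is onto, $HP_k(A)=\varprojlim_jHC_{k+2j}(A)$. The system is stationary in degrees above $2n$, which proves the second.
\end{proof}

We end with degree zero. Here the topology plays no role in the statement, and smoothing operators can be included. For the classical and Heisenberg calculi, compare \cite{Po1,Po2}.

\begin{theorem}\label{thm:trace}
Let $M$ be a closed connected filtered manifold of dimension $n\geq2$. Let $(\phi_i)$ be the components of an embedding of $M$ in a Euclidean space, and let $(Y_j)$ be a finite family of vector fields spanning $TM$. For $P\in\Psi_H^{\Z}(M)$ the following are equivalent:
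\begin{enumerate}
\item $\Res(P)=0$;
\item $P=\sum_i[\phi_i,P_i]+\sum_j[Y_j,Q_j]$ for some $P_i,Q_j\in\Psi_H^{\Z}(M)$;
\item $P$ is a finite sum of commutators in $\Psi_H^{\Z}(M)$.
\end{enumerate}
In particular, the traces on $\Psi_H^{\Z}(M)$ are exactly the multiples of $\Res$.
\end{theorem}

\begin{proof}
Let $p=\sum t^{-k}p_k$ be the Taylor series of $t^{-m}\PP$, and let $a=\sum t^{-k}a_k$ be the symbol of $P$. Letting $s\to1$ in \eqref{res} shows that $\Res_x(P)$ is the value at $v=0$ of $(\theta_0+d_H)p_{-d_H}$. The Fourier transform of this density is $\sum_j\partial_{\xi_j}(\nu_j\xi_j\hat p_{-d_H})$. By Stokes' theorem:
\begin{equation}
\Res(P)=\frac1{(2\pi)^n}\int_{S^*M}a_{-d_H}\,|\iota_{\theta_0}(dx\,d\xi)| .
\end{equation}
Since $S^*M$ is connected, Lemma \ref{lem:deRham} shows that $\Res$ induces an isomorphism $H_0(K(A))\to\C$.

The functions $\phi_i(x)-\phi_i(y)$ generate $J$, so $JA=\sum_i[\phi_i,A]$. Also $[\phi Y,c]-[Y,c\phi]=[\phi,Yc]\in JA$. With \eqref{fourier}, \eqref{horizontal} and a partition of unity, this gives:
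\begin{equation}\label{H0}
H_0(K(A))=A\Big/\Big(\sum_i[\phi_i,A]+\sum_j[Y_j,A]\Big).
\end{equation}
The space $HH_0(A)$ is a quotient of \eqref{H0}, and it has dimension $1$ by Theorem \ref{thm:HH}. So the two are equal, and $\Res$ vanishes on commutators. Hence (3) implies (1). Clearly (2) implies (3).

Let $\mathcal K$ be the linear space of operators of the form (2). By \eqref{H0}, condition (1) implies $P\in\mathcal K+\Psi^{-\infty}(M)$. It remains to prove that $\Psi^{-\infty}(M)\subset\mathcal K$. Smooth functions on $M\times M$ pull back to $\alpha$-invariant functions on $\THM$, so multiplication of kernels by them preserves $\Psi_H^{\Z}(M)$. Thus $J\cdot\Psi_H^{\Z}(M)\subset\mathcal K$.

Let $k$ be a smooth kernel of trace $0$. Its restriction to the diagonal is a density of integral $0$ on the connected manifold $M$. It is therefore a sum of Lie derivatives $\sum\mathcal L_{Y_j}\sigma_j$. Extend each $\sigma_j$ to a smooth kernel $k_j$. Then $k-\sum[Y_j,k_j]$ vanishes on the diagonal, so $k\in\mathcal K$.

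Finally we exhibit in $\mathcal K$ a smoothing operator of nonzero trace. Choose a nonzero $a\in\Sigma^{-d_H}$ with $a\geq0$, supported over the domain of a graded frame. Let $\chi\in C_c^\infty(T^*M)$ equal $1$ near the zero section. Let $P'_j\in\Psi_H^{\nu_j-d_H}(M)$ have as its kernel the inverse Fourier transform of $\nu_j\xi_j(1-\chi)a$, in the coordinates $(x,w)$, cut off near the diagonal. We have
\[
\sum_j\partial_{\xi_j}\big(\nu_j\xi_j(1-\chi)a\big)=-(\theta_0\chi)\,a\in C_c^\infty(T^*M).
\]
So the operator $-i\sum_jw_j\cdot P'_j\in\mathcal K$ is smoothing. Its trace is
\[
-\frac1{(2\pi)^n}\int_{T^*M}(\theta_0\chi)\,a\,|dx\,d\xi|
=\frac1{(2\pi)^n}\int_{S^*M}a\,|\iota_{\theta_0}(dx\,d\xi)|>0. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M.-T. Benameur and V. Nistor, \emph{Homology of complete symbols and non-commutative geometry}, arXiv:math/0008131.

\bibitem{BG} J.-L. Brylinski and E. Getzler, \emph{The homology of algebras of pseudo-differential symbols and the noncommutative residue}, K-Theory 1 (1987).

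\bibitem{CGGP} M. Christ, D. Geller, P. G{\l}owacki and L. Polin, \emph{Pseudodifferential operators on groups with dilations}, Duke Math. J. 68 (1992).

\bibitem{Co} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985).

\bibitem{CY} N. Couchet and R. Yuncken, \emph{A groupoid approach to the Wodzicki residue}, arXiv:2303.15787.

\bibitem{DH} S. Dave and S. Haller, \emph{The heat asymptotics on filtered manifolds}, J. Geom. Anal. 30 (2020), arXiv:1712.07104.

\bibitem{Da} E. B. Davies, \emph{Spectral theory and differential operators}, Cambridge University Press, 1995.

\bibitem{DS} C. Debord and G. Skandalis, \emph{Adiabatic groupoid, crossed product by $\R_+^*$ and pseudodifferential calculus}, Adv. Math. 257 (2014).

\bibitem{EM} C. Epstein and R. Melrose, \emph{The Heisenberg algebra, index theory and homology}, unpublished manuscript.

\bibitem{vEY} E. van Erp and R. Yuncken, \emph{A groupoid approach to pseudodifferential calculi}, J. Reine Angew. Math. 756 (2019), arXiv:1511.01041.

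\bibitem{Ew} E. Ewert, \emph{Pseudodifferential operators on filtered manifolds as generalized fixed points}, J. Noncommut. Geom. 17 (2023).

\bibitem{FS} G. B. Folland and E. M. Stein, \emph{Hardy spaces on homogeneous groups}, Princeton University Press, 1982.

\bibitem{Gu} V. Guillemin, \emph{A new proof of Weyl's formula on the asymptotic distribution of eigenvalues}, Adv. Math. 55 (1985).

\bibitem{Hu} A. Hulanicki, \emph{A functional calculus for Rockland operators on nilpotent Lie groups}, Studia Math. 78 (1984).

\bibitem{Lo} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{McD} E. McDonald, \emph{Connes' trace theorem and the log-polyhomogeneous calculus for Carnot manifolds}, arXiv:2601.17794.

\bibitem{Mo} O. Mohsen, \emph{A groupoid approach to the Wodzicki residue and the Kontsevich--Vishik trace}, arXiv:2312.10415.

\bibitem{Po1} R. Ponge, \emph{Noncommutative residue for Heisenberg manifolds. Applications in CR and contact geometry}, J. Funct. Anal. 252 (2007), arXiv:math/0607296.

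\bibitem{Po2} R. Ponge, \emph{Traces on pseudodifferential operators and sums of commutators}, arXiv:0707.4265.

\bibitem{Wo1} M. Wodzicki, \emph{Noncommutative residue. I. Fundamentals}, in Lecture Notes in Math. 1289, Springer, 1987.

\bibitem{Wo2} M. Wodzicki, \emph{Cyclic homology of differential operators}, Duke Math. J. 54 (1987).

\bibitem{Wo3} M. Wodzicki, \emph{Cyclic homology of pseudodifferential operators and noncommutative Euler class}, C. R. Acad. Sci. Paris 306 (1988).

\end{thebibliography}

\end{document}
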